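# A short proof of Schioppa's theorem on purely 2-unrectifiable normal currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schioppa proved that for every $N\ge2$ there is a nonzero normal $N$-current with a simple vector field whose support is purely $2$-unrectifiable, has Nagata and topological dimension $N$, and satisfies a $(1,1)$-Poincaré inequality. We give a short, elementary proof. Our space is the set of all square roots of an explicit family of functions on a torus. Changes of sign act on it by isometries, and averaging over them reduces the analysis to calculus on a Euclidean cube.

## 1. Introduction

### Definitions and statement

Let $X$ be a compact metric space. For a Lipschitz function $f$, write $L(f)$ for its Lipschitz constant and $\operatorname{Lip}f(p)=\limsup_{p'\to p}|f(p')-f(p)|/d(p,p')$.

An *$N$-current* [AK] is a multilinear functional $T(f_0,\dots,f_N)$ of Lipschitz functions with three properties.

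- *Continuity.* It is continuous under pointwise convergence of $f_1,\dots,f_N$ with bounded Lipschitz constants.
- *Locality.* It vanishes if some $f_j$ with $j\ge1$ is constant on a neighbourhood of $\{f_0\ne0\}$.
- *Finite mass.* There is a finite measure $\mu$ with $|T(f_0,\dots,f_N)|\le\prod_{j\ge1}L(f_j)\int|f_0|\,d\mu$. The least such measure is denoted by $\|T\|$.

The current is *normal* if $\partial T=T(1,\cdot,\dots,\cdot)$ is also a current.

A *derivation* [We] is a bounded linear map from Lipschitz functions to $L^\infty(\mu)$ that obeys the Leibniz rule and turns pointwise convergence with bounded Lipschitz constants into weak\* convergence. As in [S1], $T$ has a *simple vector field* if $T=D_1\wedge\dots\wedge D_N\,\mu$ for derivations $D_\nu$. With $D=(D_1,\dots,D_N)$, this means
$$T(f_0,\dots,f_N)=\int_X f_0\det(Df_1,\dots,Df_N)\,d\mu. \tag{1}$$

The space $X$ is *purely $2$-unrectifiable* if $\mathcal H^2(f(K))=0$ for every $K\subset\mathbb R^2$ and every Lipschitz map $f:K\to X$. It has *Nagata dimension* at most $N$ if there is a $C$ with the following property: for every $s>0$, $X$ is covered by $N+1$ families of sets of diameter at most $Cs$, and distinct sets in one family are at distance at least $s$.

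**Theorem.** *For every $N\ge2$ there are a compact geodesic space $X$ and a nonzero normal $N$-current $T$ with support $X$ such that:*

**(a)** *$T$ has a simple vector field, and $\partial T=0$.*

**(b)** *$X$ is purely $2$-unrectifiable.*

**(c)** *$X$ has Nagata dimension $N$ and topological dimension $N$.*

**(d)** *$\|T\|$ is Ahlfors regular of dimension $N(N+1)/2$, hence doubling. There is a $C$ such that, for every ball $B$ of radius $R$ and every Lipschitz $f$, with mean $f_B$ on $B$,*
$$\int_B|f-f_B|\,d\|T\|\le CR\int_B\operatorname{Lip}f\,d\|T\|.$$

This contains all of the main result of [S1], called (Ex) there. The conclusions $\partial T=0$ and Ahlfors regularity go beyond (Ex). The separate theorem of [S1] on cubical approximation in $\ell^\infty$ plays no role in (Ex) and is not treated here.

### Previous work

Williams [Wi] found normal $2$-currents in purely $2$-unrectifiable Carnot groups, but their vector fields are not simple. The first simple examples were given by Schioppa [S1] and arose in conversations with Kleiner. They are inverse limits of cube complexes.

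Schioppa [S2] later obtained simple normal currents with purely $2$-unrectifiable support in $\mathbb R^{N+2}$ by a more technical version of that construction. We make no Euclidean claim. Alberti, Bellettini, Marchese and Takáč [ABMT] recently used a related mechanism to disprove the flat chain conjecture; their current is not normal. To my knowledge, [S1] contains the only previous proof of the complete statement (Ex).

### What is new

The space and the proof are new. The main point is that $X$ maps onto a torus and the fibres are the orbits of one compact group of isometries. This permits the following replacements.

| Step | In [S1] | Here |
|---|---|---|
| Space | Measured Gromov–Hausdorff limit of cube complexes | One formula |
| Derivations | Recursively defined measures on galleries, Alberti representations | Derivatives along explicit lines |
| Simple normal current | Weak limit, rank bound for derivations, representation theorem | Formula (1) and Stokes' theorem on a cube |
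| Unrectifiability | Metric area formula, weak tangents, non-embedding of discs | Parity of a winding number and a covering argument |
| Poincaré inequality | Theorem of Cheeger and Kleiner [CK] | A sum over single sign changes |

The idea of taking double covers at all scales and in all coordinate planes is due to Kleiner and Schioppa, and [S2] also argues by monodromy. Our slits play the role of Laakso's wormholes [La]. Changing one sign at a time is the familiar path argument on the discrete cube. Deriving continuity from a bound on the boundary is an idea from [AK, §5].

No result of [S1], [S2] or [CK] is used. Beyond textbook facts we quote one theorem, in the last paragraph of the proof, and only to obtain the same ball on both sides of (d). It is used in [S1] for the same purpose.

**Conventions.** We give $\mathbb R^N$ the maximum norm. The torus $\mathbb T=\mathbb R^N/12\mathbb Z^N$ has the quotient metric and Lebesgue measure. Functions on $\mathbb T$ are also viewed as periodic functions on $\mathbb R^N$. We put $Q(x,t)=x+[-t,t]^N$ for $t\le6$. Balls are closed. Constants implicit in $\lesssim$ and $\asymp$ depend only on $N$.

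## 2. The space

### The functions

Define $\alpha,\beta:\mathbb R\to[-1,1]$ by
$$|\alpha(t)|=\operatorname{dist}(t,\,1+2\mathbb Z),\qquad|\beta(t)|=\operatorname{dist}(t,\,[-2,2]+6\mathbb Z),$$
with signs alternating on the successive intervals where the function is nonzero. Both are $1$-Lipschitz and $12$-periodic. Put
$$\phi(u,v)=\tfrac12\big(\alpha(u)+\mathrm i\,\beta(v)\big).$$
The zero set of $\phi$ consists of vertical slits of length $4$. The loop $\Gamma=\partial([0,2]\times[-3,3])$ surrounds one slit, and $\phi$ maps it once around the boundary of $[-\frac12,\frac12]^2$.

Let $A=\{(k,i,j):k\ge0,\ 1\le i<j\le N\}$. For $a=(k,i,j)\in A$ and $x\in\mathbb T$, set
$$\ell_a=2^{-k},\qquad\phi_a(x)=\ell_a\,\phi(x_i/\ell_a,\,x_j/\ell_a),\qquad Z_a=\phi_a^{-1}(0),\qquad\rho_a(x)=\operatorname{dist}(x,Z_a).$$
Each $\phi_a$ is $1$-Lipschitz, the set $Z=\bigcup_aZ_a$ is null, and
$$\rho_a/2\le|\phi_a|\le\rho_a\le\ell_a. \tag{2}$$

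### Square roots

Define $q:\mathbb C\to\mathbb C$ by $q(te^{\mathrm i\theta})=te^{2\mathrm i\theta}$ for $t\ge0$. This map is $2$-Lipschitz, and $q(w)=q(w')$ exactly when $w'=\pm w$.

On a closed half-plane bounded by a line through $0$, halving the angle gives a $1$-Lipschitz right inverse of $q$. Any two points lie in such a half-plane, so
$$\min_\pm|w\pm w'|\le|q(w)-q(w')|. \tag{3}$$

A *branch* for $a$ is a $1$-Lipschitz function $s_a$ with $q\circ s_a=\phi_a$. Since $\beta$ never takes both signs on an interval of length $4$, the function $\phi_a$ maps any cube of side at most $4\ell_a$ into the closed upper or lower half-plane. Hence
$$\text{a branch for $a$ exists on every cube of side at most }4\ell_a. \tag{4}$$

### Definition of $X$

Let
$$X=\big\{(x,w)\in\mathbb T\times\mathbb C^A:\ q(w_a)=\phi_a(x)\text{ for all }a\in A\big\},$$
$$d\big((x,w),(x',w')\big)=\max\Big(|x-x'|,\ \sup_a|w_a-w_a'|\Big).$$
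The space $X$ is compact because $|w_a|\le\ell_a\to0$. Let $\pi(x,w)=x$. We use the metric $d$ until §7, where we pass to the associated length metric.

The compact group $G=\{\pm1\}^A$ acts continuously on $X$ by the isometries $g(x,w)=(x,(g_aw_a)_a)$. Its orbits are the fibres of $\pi$, and it acts freely over $\mathbb T\setminus Z$. Let $\sigma_a\in G$ change only the sign of $w_a$. It fixes every point over $Z_a$. For $S\subset A$, let $G_S=\{g:g_a=1\text{ for all }a\notin S\}$. Integrals over groups use Haar probability measure.

## 3. Unrectifiability and the upper bound on dimension

A set is *$\delta$-connected* if any two of its points are joined by a finite chain in the set with steps at most $\delta$.

**Lemma 1.** *If $E\subset X$ is $\delta$-connected and $\operatorname{diam}\pi(E)\le\delta$, then $\operatorname{diam}E\le10\delta$.*

*Proof.* Fix $(x,w)\in E$ and $a\in A$. By (3), the $a$-th coordinate of every point of $E$ lies within $\delta$ of $w_a$ or of $-w_a$. If $|w_a|\le2\delta$, it therefore lies within $5\delta$ of $w_a$. Otherwise the two discs are more than $2\delta$ apart, so no chain leaves the first one. ∎

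### The upper bound in (c)

The torus has Nagata dimension at most $N$, by the following standard cover. For $s\le12/(N+1)$, take a grid on $\mathbb T$ of mesh $h\in[(N+1)s,2(N+1)s]$, and consider its $N+1$ diagonal shifts by multiples of $h/(N+1)$. From the cubes of each grid, delete the points at distance less than $s/2$ from the walls. Each coordinate of a point causes its deletion from at most one grid, so the remaining cubes cover $\mathbb T$. For larger $s$, use $\mathbb T$ itself.

Now replace each set $U$ of this cover by the maximal $s$-connected subsets of $\pi^{-1}(U)$. Distinct sets in one family are still at distance at least $s$. By Lemma 1, their diameters are $\lesssim s$. So $X$ has Nagata dimension at most $N$.

The open $s/2$-neighbourhoods of these sets cover $X$ with multiplicity at most $N+1$. So the topological dimension is also at most $N$.

### Proof of (b)

Let $f:K\to X$ be $L$-Lipschitz, where $L>0$ and $K$ lies in the Euclidean plane. We may assume that $K$ is compact and so small that $\pi\circ f$ lifts to an $L$-Lipschitz map into $\mathbb R^N$. Extend the lift to an $L$-Lipschitz map $F:\mathbb R^2\to\mathbb R^N$.

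Call $z\in K$ *good* if it is a density point of $K$ and $F$ is differentiable at $z$. Almost every point of $K$ is good. Fix a good $z$, and let $\tilde F$ be the affine approximation of $F$ at $z$. Uniformly on $B(z,t)$, as $t\to0$,
$$\operatorname{dist}(\cdot,K)=o(t),\qquad|F-\tilde F|=o(t). \tag{5}$$

*Step 1: $\tilde F$ has rank at most one.* Otherwise $(\tilde F_i,\tilde F_j)$ is an affine bijection of $\mathbb R^2$ for some $i<j$. Let $a=(k,i,j)$ and $\ell=2^{-k}$, and let $k\to\infty$.

Translate $\ell\Gamma$ by a vector of $12\ell\mathbb Z^2$ so that it lies within $O(\ell)$ of $(F_i(z),F_j(z))$. Its preimage $\gamma$ under $(\tilde F_i,\tilde F_j)$ is a loop within $O(\ell)$ of $z$. Along $\gamma$, the function $\phi_a\circ\tilde F$ has modulus at least $\ell/2$ and winding number $\pm1$ about $0$.

Extend the coordinate $w_a\circ f$ to a $2L$-Lipschitz function $W:\mathbb R^2\to\mathbb C$. Then $q\circ W-\phi_a\circ F$ is $5L$-Lipschitz and vanishes on $K$. By (5),
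$$|q\circ W-\phi_a\circ\tilde F|=o(\ell)\quad\text{on }\gamma.$$
So for large $k$, the function $q\circ W$ has no zero on $\gamma$ and has winding number $\pm1$ there. But its winding number is twice that of $W$, a contradiction.

*Step 2: covering the image.* By Step 1, $\tilde F$ is constant in some direction $e$. Fix an integer $n\ge1$. Take the square of side $t$ centred at $z$ with one side parallel to $e$. Cut it into $n^2$ equal squares, grouped into $n$ rows parallel to $e$.

For small $t$, (5) shows that $K$ meets every small square and that $|F-\tilde F|\le Lt/n$ throughout. For each row $\Sigma$, the set $f(K\cap\Sigma)$ then satisfies the hypotheses of Lemma 1 with $\delta=3Lt/n$. The squared diameters of these $n$ sets thus sum to at most $900L^2t^2/n$. Since $n$ is arbitrary, the Hausdorff content satisfies
$$\mathcal H^2_\infty\big(f(K\cap B(z,t))\big)=o(t^2).$$

Given $\varepsilon>0$, the $5r$-covering lemma now gives disjoint discs $B(z_m,t_m)$ with $t_m<1$ whose fivefold dilates cover the good points and satisfy $\mathcal H^2_\infty(f(K\cap B(z_m,5t_m)))\le\varepsilon t_m^2$. The sum $\sum t_m^2$ is bounded in terms of $K$ alone. So the good points have $\mathcal H^2$-null image. The other points form a null set, and their image is null too. ∎

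## 4. Derivatives and averages

Define a $G$-invariant measure on $X$ by
$$\int_Xf\,d\mu=\int_{\mathbb T}\int_Gf(g\,s(x))\,dg\,dx,$$
where $s$ is a Borel section of $\pi$. The choice of $s$ does not matter, since the fibres are orbits.

We construct one such section for each direction $e_\nu$. For each $a$, one of $\operatorname{Re}\phi_a$ and $\operatorname{Im}\phi_a$ is independent of $x_\nu$. Its sign, with $0$ counted as positive, selects a closed half-plane containing the values of $\phi_a$ on the whole line $x+\mathbb Re_\nu$. Applying a fixed $1$-Lipschitz right inverse of $q$ on that half-plane to $\phi_a(x)$ defines $s^\nu_a(x)$. The resulting Borel section $s^\nu:\mathbb T\to X$ is $1$-Lipschitz on every line parallel to $e_\nu$.

Every point over $x\notin Z$ equals $g\,s^\nu(x)$ for a unique $g$. For Lipschitz $f$, put
$$D_\nu f\big(g\,s^\nu(x)\big)=\frac d{dt}\Big|_{t=0}f\big(g\,s^\nu(x+te_\nu)\big).$$
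This derivative exists $\mu$-almost everywhere by Fubini's theorem. By its definition, $D_\nu$ is linear, obeys the Leibniz rule, and satisfies
$$|D_\nu f|\le\operatorname{Lip}f,\qquad D_\nu(f\circ g)=(D_\nu f)\circ g,\qquad D_\nu(\psi\circ\pi)=(\partial_\nu\psi)\circ\pi$$
for $g\in G$ and Lipschitz $\psi:\mathbb T\to\mathbb R$.

If $f_n\to f$ pointwise with bounded Lipschitz constants, the derivatives converge weak\* on each line. By Fubini's theorem and dominated convergence, $D_\nu f_n\to D_\nu f$ weak\* in $L^\infty(\mu)$. So each $D_\nu$ is a derivation.

### Blocks

Take a cube $Q$, a set $S\subset A$ with finite complement, and a branch $s_a$ on $Q$ for each $a\notin S$. These data define the *block*
$$P=\{(y,w)\in X:\ y\in Q,\ \ w_a=s_a(y)\text{ for all }a\notin S\}.$$
Its fibre $P_y$ over $y\in Q$ is a single $G_S$-orbit. For bounded Borel $f$, let $\bar f(y)=\int_{G_S}f(hp)\,dh$, where $p$ is any point of $P_y$. By the definition of $\mu$,
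$$\int_Pf\,d\mu=2^{-\#(A\setminus S)}\int_Q\bar f\,dy. \tag{6}$$

**Lemma 2.** *If $f$ is Lipschitz, then $\bar f$ is Lipschitz on $Q$, and $\nabla\bar f=\overline{Df}$ almost everywhere.*

*Proof.* Let $y,y'\in Q$ and $p\in P_y$. By (3), the signs indexed by $S$ can be chosen to give $p'\in P_{y'}$ with $d(p,p')\le|y-y'|$. As $G_S$ acts by isometries, $|\bar f(y)-\bar f(y')|\le L(f)|y-y'|$.

Now let $y\notin Z$ be interior to $Q$, and choose $g$ with $g\,s^\nu(y)\in P$. For each of the finitely many $a\notin S$, consider $s_a$ and $g_as_a^\nu$ along the line $y+te_\nu$. They are continuous and agree up to sign, and at $t=0$ they are equal and nonzero. So they agree for small $t$, and then
$$\bar f(y+te_\nu)=\int_{G_S}f\big(hg\,s^\nu(y+te_\nu)\big)\,dh.$$
The subgroup $G_S$ has positive measure in $G$. Hence, for almost every $y$, the integrand is differentiable at $t=0$ for almost every $h$. Differentiate under the integral by dominated convergence. ∎

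## 5. The current and the lower bound on dimension

**Lemma 3.** *For Lipschitz functions $f_1,\dots,f_N$ on $X$ and vectors $c_1,\dots,c_N\in\mathbb R^N$,*
$$\int_X\det(c_1+Df_1,\dots,c_N+Df_N)\,d\mu=\mu(X)\det(c_1,\dots,c_N).$$

*Proof.* We can remove the terms $Df_j$ one at a time, so it suffices to show that
$$J=\det(Df_1,\,c_2+Df_2,\dots,c_N+Df_N)$$
has integral zero.

Let $S_n=\{a:\ell_a<2^{-n}\}$, and let $E_n$ denote averaging over $G_{S_n}$. The operators $E_n$ are contractions of $L^1(\mu)$, and $E_nu\to u$ uniformly for continuous $u$. Hence $E_nu\to u$ in $L^1$ for every $u\in L^1(\mu)$. Also, $E_n$ does not increase Lipschitz constants, and it commutes with $D$ by differentiation under the integral. Thus $DE_nf_j\to Df_j$ in $L^1$ with a uniform bound. We may therefore assume that all the $f_j$ are $G_{S_n}$-invariant for some $n$.

By a partition of unity on $\mathbb T$ and linearity in $f_1$, we may also assume that $f_1$ is supported over the interior of a cube $Q$ of side $2^{-n}$. By (4), $\pi^{-1}(Q)$ is a finite union of blocks with $S=S_n$, one for each choice of signs $\pm s_a$. These blocks overlap only over $Z$.

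On each block the functions $Df_j$ are constant along fibres, so Lemma 2 gives
$$\bar J=\det(\nabla\bar f_1,\,c_2+\nabla\bar f_2,\dots,c_N+\nabla\bar f_N).$$
This is the Jacobian of a Lipschitz map $Q\to\mathbb R^N$ whose first component vanishes near $\partial Q$. Its integral is zero by mollification and Stokes' theorem. Now apply (6). ∎

### Proof of (a)

Define $T$ by (1). Multilinearity and locality are clear, and the mass bound holds with the measure $N!\,\mu$. Lemma 3 with all $c_j=0$ says that $\partial T=0$. By the Leibniz rule,
$$T(f_0,f_1,f_2,\dots)+T(f_1,f_0,f_2,\dots)=T(1,f_0f_1,f_2,\dots)=0.$$
So $T$ is alternating in all $N+1$ arguments. For every $j$, it follows that
$$|T(f_0,\dots,f_N)|\le N!\prod_{i\ne j}L(f_i)\int|f_j|\,d\mu.$$
Changing one argument at a time gives the continuity axiom. Hence $T$ is a normal current with a simple vector field.

The $1$-Lipschitz functions $f_\nu=\operatorname{dist}(x_\nu,12\mathbb Z)$ have $J=\det(Df_1,\dots,Df_N)=\pm1$ almost everywhere. The bound $|\int f_0J\,d\mu|\le\int|f_0|\,d\|T\|$, valid for all Lipschitz $f_0$, then gives $\mu\le\|T\|$. Thus
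$$\mu\le\|T\|\le N!\,\mu. \tag{7}$$
In particular $T\ne0$. Its support is $X$, because every ball has positive measure by (11) below. ∎

### The lower bound in (c)

Suppose that $X$ has topological dimension less than $N$. Then it has a finite open cover $\{U_m\}$ of multiplicity at most $N$ by sets of diameter at most $1$. Take a Lipschitz partition of unity with $\operatorname{spt}\lambda_m\subset U_m$. Take smooth maps $\psi_m:\mathbb T\to\mathbb R^N$ whose derivative is the identity on $\pi(U_m)$.

Put $(f_1,\dots,f_N)=-\sum_m\lambda_m\,(\psi_m\circ\pi)$. The Leibniz rule gives
$$e_j+Df_j=-\sum_m(\psi_{m,j}\circ\pi)\,D\lambda_m.$$
At almost every point, at most $N$ of the vectors $D\lambda_m$ are nonzero, and their sum is zero. They therefore span a space of dimension at most $N-1$. So $\det(e_1+Df_1,\dots,e_N+Df_N)=0$ almost everywhere, contradicting Lemma 3.

The topological dimension is at most the Nagata dimension, by the neighbourhood argument in §3. So both equal $N$. ∎

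## 6. Ahlfors regularity and the Poincaré inequality

### Nearby slits

For $x\in\mathbb T$ and $r>0$, let $S(x,r)=\{a:\rho_a(x)\le r\}$. By (2), this set contains every $a$ with $\ell_a\le r$.

For each pair $(i,j)$ it contains at most two other indices. Indeed, if $a\in S(x,r)$, then $x_i$ is within $r$ of an odd multiple of $\ell_a$. For $k<k'$, odd multiples of $2^{-k}$ and of $2^{-k'}$ are at least $2^{-k'}$ apart. So at most one such index has $\ell_a>2r$. Also, at most one has $r<\ell_a\le2r$.

Consequently,
$$\sum_{a\in S(x,r)}\min(r,\ell_a)\lesssim r, \tag{8}$$
$$2^{-\#(A\setminus S(x,r))}\asymp r^{N(N-1)/2}\qquad(r\le3). \tag{9}$$

### Balls are comparable to blocks

Fix $p=(x,w)\in X$ and $0<r\le3$. Put $S=S(x,r)$ and $Q=Q(x,2r)$. If $a\notin S$, then $r<\ell_a$, so (4) gives a branch on $Q$ with $s_a(x)=w_a$. Let $P=P(p,r)$ be the resulting block. Note that $P(p,3)=X$. We claim that
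$$B(p,r/2)\subset P(p,r)\subset B(p,4r).$$

For the first inclusion, let $(y,w')\in B(p,r/2)$ and $a\notin S$. Both $w'_a$ and $s_a(y)$ lie in the disc of radius $r/2$ about $w_a$. By (2), this disc misses $0$, so it contains no pair of opposite points. Hence $w'_a=s_a(y)$.

For the second, let $(y,w')\in P$. If $a\notin S$, then $|w_a-w'_a|\le2r$. If $a\in S$, then $|w_a-w'_a|\le\rho_a(x)+\rho_a(y)\le4r$. This proves the claim.

For $0<R\le6=\operatorname{diam}X$ we obtain
$$P(p,R/4)\subset B(p,R)\subset P\big(p,\min(2R,3)\big)\subset B(p,8R). \tag{10}$$
By (6) and (9), $\mu(P(p,r))\asymp r^{N+N(N-1)/2}$. Therefore
$$\mu(B(p,R))\asymp R^{N(N+1)/2}. \tag{11}$$

### A Euclidean estimate

We use the classical Poincaré inequality $\int_Q|v-v_Q|\lesssim r\int_Q|\nabla v|$ on $Q=Q(x,2r)$, where $v_Q$ is the mean of $v$.

**Lemma 4.** *If $a\in S(x,r)$ and a Lipschitz function $v$ on $Q$ vanishes on $Z_a\cap Q$, then*
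$$\int_Q|v|\lesssim\min(r,\ell_a)\int_Q|\nabla v|.$$

*Proof.* Let $a=(k,i,j)$, and suppose first that $r\le2\ell_a$. The set $Z_a$ meets $Q(x,r)$, and its slits have length $4\ell_a\ge2r$. So for some interval $I\subset[x_j-2r,x_j+2r]$ of length $r$, the function $v$ vanishes on a cross-section $\{y_i=\text{const}\}$ of the slab $Q'=\{y\in Q:y_j\in I\}$.

Integrating in the direction $e_i$ gives $\int_{Q'}|v|\le4r\int_Q|\nabla v|$. Since $|Q|=4|Q'|$,
$$\int_Q|v|\le\int_Q|v-v_Q|+4\int_{Q'}|v_Q|\le5\int_Q|v-v_Q|+4\int_{Q'}|v|\lesssim r\int_Q|\nabla v|.$$

If $r>2\ell_a$, cut $Q$ into equal cubes $Q(x',2r')$ with $\ell_a<r'\le2\ell_a$. The first case applies to each of them by (2). Add the results. ∎

### The Poincaré inequality on a block

Let $P=P(p,r)$, with $S$ and $Q$ as above. Let $f$ be Lipschitz on $X$. Write $\|\cdot\|_1$ for the norm of $L^1(P,\mu)$, which is $G_S$-invariant, and put $\mathcal E=\int_P|Df|\,d\mu$.

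*One sign.* Let $a\in S$ and $u=|f-f\circ\sigma_a|$. Since $\sigma_a$ fixes the points over $Z_a$, the average $\bar u$ vanishes on $Z_a\cap Q$. Also $|Du|\le|Df|+|Df|\circ\sigma_a$ almost everywhere. Apply Lemma 4 to $\bar u$, and use Lemma 2 and (6). This gives
$$\|f-f\circ\sigma_a\|_1\lesssim\min(r,\ell_a)\,\mathcal E.$$

*All signs.* Let $h\in G_S$ change finitely many signs. Changing them one at a time and using (8), we get
$$\|f-f\circ h\|_1\le\sum_{a\in S}\|f-f\circ\sigma_a\|_1\lesssim r\mathcal E.$$
Such elements are dense in $G_S$, so the bound holds for all $h\in G_S$. Averaging over $h$ gives $\|f-\bar f\circ\pi\|_1\lesssim r\mathcal E$.

*The base.* By (6), the mean $f_P$ of $f$ on $P$ equals the mean of $\bar f$ on $Q$. The classical Poincaré inequality, Lemma 2 and (6) give $\|\bar f\circ\pi-f_P\|_1\lesssim r\mathcal E$.

Adding the last two estimates gives $\|f-f_P\|_1\lesssim r\mathcal E$. Now let $B=B(p,R)$, where we may assume $R\le6$, and take $r=\min(2R,3)$. By (10),
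$$\int_B|f-f_B|\,d\mu\le2\int_P|f-f_P|\,d\mu\lesssim R\int_{B(p,8R)}\operatorname{Lip}f\,d\mu. \tag{12}$$

## 7. Passing to a geodesic metric

We show that any two points $p,p'$ are joined by a path of length $\lesssim r:=d(p,p')$.

A unit-speed segment in $\mathbb T$ has a $1$-Lipschitz lift to $X$ from any point over its start. To construct it, treat each $a$ separately and concatenate branches from (4) with matching signs.

Lift a shortest segment from $\pi(p)$ to $x=\pi(p')$, starting at $p$. The lift has length at most $r$ and ends at a point $p''$ over $x$ with $d(p'',p')\le2r$. If $p''$ and $p'$ differ in coordinate $a$, then $|\phi_a(x)|\le r$. By (2), $\rho_a(x)\le\min(2r,\ell_a)$.

Any point over $x$ is joined to its image under $\sigma_a$ by a path of length at most $2\rho_a(x)$. Follow a lift $\gamma$ of a shortest segment to $Z_a$, and return along $\sigma_a\gamma$. Make the required sign changes in this way, one after another. The endpoints converge to $p'$, and the total length is $\lesssim r$ by (8).

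Thus the length metric of $d$ is bi-Lipschitz equivalent to $d$. It is geodesic because $X$ is compact. Give $X$ this metric. Assertions (a), (b) and (c) are unaffected. Estimates (7), (11) and (12) persist with new constants, and with some dilation factor $\lambda$ in place of $8$. By (7), we may replace $\mu$ by $\|T\|$ in (11) and (12).

Finally we use the following standard theorem [HK, Section 9]. Suppose that a geodesic space has a doubling measure, and that functions $f$ and $g\ge0$ satisfy
$$\int_{B(p,R)}|f-f_{B(p,R)}|\le CR\int_{B(p,\lambda R)}g$$
for all balls. Then they satisfy the same inequality with $\lambda=1$, with a constant depending only on $C$, $\lambda$ and the doubling constant. Taking $g=\operatorname{Lip}f$ gives (d) and completes the proof of the Theorem. ∎
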